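\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\PSL}{\mathit{PSL}}
\newcommand{\SU}{\mathit{SU}}
\newcommand{\autf}{\Aut_{\calf}}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\sminus}{\smallsetminus}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
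\newtheorem{Not}[Thm]{Notation}

\title[Almost all simple fusion systems are exotic]{Almost all simple fusion
systems at an odd prime are exotic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. We prove that the number of simple fusion systems
over groups of order at most $p^n$ grows at least exponentially in $n$,
while the number of those which come from finite groups grows like
$n\log n$. The excess is explained by families of exotic systems with
moduli, one with two independent parameters in a finite field and one with
$p$-adic parameters. When $p\ge7$, we also find the exact order of growth
of the number of simple fusion systems over $p$-groups of maximal class.
\end{abstract}

\maketitle

A saturated fusion system over a finite $p$-group $S$ is a category of
injective homomorphisms between subgroups of $S$ which behaves like
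conjugation in a finite group having $S$ as a Sylow subgroup. It is
\emph{realizable} if some finite group does induce it in this way, and
\emph{exotic} otherwise. It is \emph{simple} if it is non-trivial and has no
normal subsystems other than itself and the trivial one. Our reference for
these notions is \cite{AKO}.

At the prime $2$, only one family of simple exotic systems is known. At odd
primes there are many, among them those of \cite{RV,DRV,Ruiz,CP,PS,GPSB},
and to understand how they arise is one of the problems listed in
\cite[\S\,III.7]{AKO}. The classification by Oliver, Craven, Semeraro and
Ruiz \cite{O,COS,OR1} of the simple systems over groups with an abelian
subgroup of index $p$ produced a list in which most entries are exotic.
Grazian and Parker, in the introduction to \cite{GP}, raise the question of
whether this is the general picture or only an effect of looking at
$p$-groups which are small in some sense. The examples found so far do not
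decide it. To our knowledge, for fixed $p$, each of the explicit families
in the literature has only polynomially many members over groups of order
at most $p^n$, just as the finite simple groups do.

In this paper we settle the question, counting systems by the order of the
underlying group. Let $s(n)$ be the number of isomorphism classes of simple
fusion systems over groups of order at most $p^n$, and let $r(n)$ be the
number of these which are realizable. Our main result, Theorem
\ref{t:main}, says that for \emph{every odd prime} $p$,
\[ r(n)\asymp n\log n \qquad\text{and}\qquad
\liminf_{n\to\infty}\frac{\log_p s(n)}{n}\ \ge\
\max\Bigl\{\frac2{p+2},\,\frac{p-5}{4(p-1)}\Bigr\}>\frac17 . \]
So for large $n$, the proportion of simple fusion systems which are
realizable is less than $p^{-n/7}$. It also follows that the simple fusion
systems at an odd prime cannot be arranged in finitely many families, each
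indexed by a fixed number of integers such as a rank and an exponent, whose
size is polynomial in $n$.

The reason is that simple fusion systems have moduli. For each $q=p^k>p$,
we construct in Theorem \ref{t:moduli} a family of simple exotic systems
over groups of order $q^{p+2}$, and solve its isomorphism problem. Up to
field automorphisms, its members are parametrized by the $\F_q$-points in
an open subset of a weighted projective plane, and there are at least
$q(q-1)/2k$ of them. The underlying groups have rank at least $pk$ and no
abelian subgroup of index less than $q$. They are deformations of the group
$S_\Lambda(q)$ of Grazian, Parker, Semeraro and van Beek \cite{GPSB}.

A second family, with $p$-adic parameters, lives over groups of maximal
class, and here we also get a matching upper bound. By Theorem
\ref{t:maxclass}, when $p\ge7$, the number of simple fusion systems over
groups of maximal class of order $p^n$ lies between two constant multiples
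of $p^{n(p-5)/4(p-1)}$ if $n$ is large and $n\not\equiv1$ (mod $p-1$), and
is bounded if $n\equiv1$. The groups used are among the constructible
groups of Leedham-Green and McKay \cite{LM}. Those with an automorphism of
order $p-1$ were studied by Dietrich and Eick \cite{DE}, and Grazian and
Parker \cite{GP} pointed out their relevance to fusion systems. They
determined the essential subgroups in the maximal class case, but left open
the question of which groups occur.

Both families are obtained by attaching $\SL_2(q)$ to an abelian subgroup.
This method is taken from \cite{CP}, \cite{O} and \cite[Theorem 2.8]{COS};
when the subgroup has order $p^2$, it is a \emph{pearl} in the sense of
Grazian \cite{Gr}. We put it into the form we need in Section
\ref{s:attach}. The two families are treated in Sections \ref{s:field} and
\ref{s:maxclass}, and the realizable systems are counted in Section
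\ref{s:count}. The classification of finite simple groups is used to bound
$r(n)$, to show that individual systems are exotic, and (through \cite{GP})
in the upper bound of Theorem \ref{t:maxclass}. It is not needed for the
lower bound on $s(n)$.

We do not prove an upper bound for $s(n)$, and so we leave open whether the
maximum displayed above is its true growth rate.

Throughout, $p$ is a fixed odd prime, and all constants, including those
implied by $O(-)$ and $\asymp$, may depend on $p$ but on nothing else. We
write $c_g$ for $x\mapsto gxg^{-1}$, and $v_p$ for the $p$-adic valuation.

\section{Background}
\label{s:background}

Let $\calf$ be a saturated fusion system over $S$. A subgroup $E<S$ is
\emph{essential} if it is $\calf$-centric and fully normalized, and
$\Out_\calf(E)$ has a strongly $p$-embedded subgroup. By Alperin's fusion
theorem \cite[Theorem I.3.5]{AKO}, $\calf$ is generated by $\autf(S)$ and
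the groups $\autf(E)$ for $E$ essential. An isomorphism of fusion systems
is an isomorphism of the underlying groups which carries one system to the
other.

If $\cale$ is a normal subsystem of $\calf$ over $T$, then $\cale$ is
saturated, $T$ is strongly closed in $\calf$, and
$\Aut_\cale(R)\trianglelefteq\autf(R)$ for each $R\le T$
\cite[\S\,I.6]{AKO}. These are the only properties of normal subsystems
needed in our proof of simplicity.

\begin{Lem} \label{l:simplegroup}
If $\calf$ is simple and realizable, then it is the fusion system of a
finite simple group.
\end{Lem}

\begin{proof}
Let $G$ have minimal order among the groups which realize $\calf$, and
assume that $1\ne N\trianglelefteq G$. Then $\calf_{S\cap N}(N)$ is normal
in $\calf$. If it were trivial, then $N$ would have order prime to $p$, and
$G/N$ would realize $\calf$. So it is equal to $\calf$, and $N=G$.
\end{proof}

Saturation will always come from the following special case of a result of
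Broto, Levi and Oliver.

\begin{Prop}[{\cite[Proposition 5.1]{BLO}}] \label{p:BLO}
Let $\Gamma$ be a finite group with Sylow $p$-subgroup $S$, and let $E\le S$
be an abelian subgroup with $C_\Gamma(E)=E$. Let $\Theta\le\Aut(E)$ be a
group which contains $\Aut_\Gamma(E)$ as a strongly $p$-embedded subgroup.
Then the fusion system generated by $\calf_S(\Gamma)$ and $\Theta$ is
saturated.
\end{Prop}

The general result requires that no proper subgroup of $E$ be centric or
essential. This is automatic here because $E$ is abelian.

\begin{Thm}[{\cite[Theorem 1.2]{FF}}] \label{t:FF}
Let $G$ be a finite simple group and let $S$ be a Sylow $p$-subgroup of
$G$. Then every proper subgroup of $S$ which is strongly closed in $G$ is
abelian.
\end{Thm}

Our groups are built using Baer's correspondence, which is the case of
class two in the Lazard correspondence (see \cite[Chapter 10]{Kh}).

\begin{Lem} \label{l:Baer}
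Let $(A,+)$ be a finite abelian $p$-group with an alternating biadditive
map $\{-,-\}\colon A\times A\to A$ such that $\{\{A,A\},A\}=0$. Then
\[ a\cdot a'=a+a'+\tfrac12\{a,a'\} \]
is a group law on $A$, for which the commutator of $a$ and $a'$ is
$\{a,a'\}$. A bijection between two such groups is an isomorphism if and
only if it preserves sums and brackets.
\end{Lem}

\section{Simple fusion systems with one class of essential subgroups}
\label{s:attach}

Let $\F$ be a field of characteristic $p$ and finite order $q$.

\begin{Defi} \label{d:datum}
A \emph{pearl datum} over $\F$ consists of a finite $p$-group $S$, a group
$H=\{h_t\mid t\in\F^\times\}\cong\F^\times$ of automorphisms of $S$, an
abelian subgroup $E=P\times Y$ of $S$, and an identification of $P$ with
$\F^2$, such that the following hold.
\begin{enumerate}[(D1) ]
\item $C_S(E)=E$, and $Z(S)$ is the subgroup $\F\times0$ of $P$.
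\item $H$ and $N_S(E)$ centralize $Y$ and normalize $P$. The automorphism
$h_t$ acts on $P$ as $\diag(t,t^{-1})$, and $N_S(E)$ induces on $P$ the
group of all upper unitriangular matrices.
\item The normal closure $K$ of $P$ in $S$ contains $N_S(E)$, and $S/K$ is
an irreducible $\F_pH$-module on which $H$ acts non-trivially.
\end{enumerate}
Set $\Gamma=S\rtimes H$, and let $\Theta\le\Aut(E)$ be the group
$\SL_2(\F)$, acting naturally on $P$ and trivially on $Y$. The
\emph{associated fusion system} is the fusion system over $S$ generated by
$\calf_S(\Gamma)$ and $\Theta$.
\end{Defi}

\begin{Prop} \label{p:datum}
The following hold for the fusion system $\calf$ associated to a pearl
datum.
\begin{enumerate}[\rm(a) ]
\item $\calf$ is saturated, $\autf(S)=\Inn(S)H$, and the essential
subgroups are the $S$-conjugates of $E$.
\item $\calf$ is simple.
\item $\calf$ is exotic.
\end{enumerate}
\end{Prop}

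\begin{proof}
\textbf{(a) } Since $H$ acts faithfully on $Z(S)$, we have
$C_\Gamma(E)=C_S(E)=E$. Also, $N_\Gamma(E)=N_S(E)H$, so by (D2),
$\Aut_\Gamma(E)$ is a Borel subgroup of $\Theta$ and is strongly
$p$-embedded. Thus $\calf$ is saturated by Proposition \ref{p:BLO}.

The $\calf$-conjugates of $E$ are its $S$-conjugates, and
$\autf(E)=\Theta$. So these conjugates are essential, and their proper
subgroups are not centric. If $R\le S$ lies in no $S$-conjugate of $E$,
then no restriction of an element of $\Theta$ can be applied to a
$\Gamma$-conjugate of $R$, and hence
\begin{equation} \label{e:autR}
\autf(R)=\Aut_\Gamma(R).
\end{equation}
This group has a normal Sylow $p$-subgroup, so $R$ is not essential. The
formula for $\autf(S)$ is the case $R=S$.

\smallskip\noindent\textbf{(b) } Let $\cale$ be a normal subsystem of
$\calf$ over $T\ne1$. Then $T$ is strongly closed, so it is normal in
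$\Gamma$ and meets $Z(S)$ non-trivially. Since $\Theta$ is transitive on
$P\sminus1$, we get $P\le T$, and hence $N_S(E)\le K\le T$. Thus
$\Aut_\cale(E)$ is a normal subgroup of $\Theta$ which contains a Sylow
$p$-subgroup, and so $\Aut_\cale(E)=\Theta$.

Let $t$ generate $\F^\times$. We have just shown that the restriction of
$h_t$ to $Z(S)$ lies in $\cale$. Since $Z(S)$ is central in $T$, the
extension axiom for $\cale$ extends it to some $\varphi\in\Aut_\cale(T)$.
By \eqref{e:autR}, $\varphi=c_g$ for some $g\in\Gamma$, and the action on
$Z(S)$ shows that $g\in Sh_t$.

Both $\Aut_S(T)$ and $\Aut_\cale(T)$ are normal in
$\autf(T)=\Aut_\Gamma(T)$, and their intersection is $\Inn(T)$ by the Sylow
axiom for $\cale$. So for each $s\in S$, the commutator $[s,g]\in S$
induces an inner automorphism of $T$. Since $C_S(T)\le C_S(E)=E\le T$, this
means that $[s,g]\in T$. Thus $H$ acts trivially on $S/T$, and $T=S$ by
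(D3). Now $\Aut_\cale(S)$ contains $\Inn(S)\gen{\varphi}=\autf(S)$, and
hence $\cale=\calf$.

\smallskip\noindent\textbf{(c) } The subgroup $K$ is normal in $\Gamma$ and
contains $E$, so it is strongly closed in $\calf$. It is a proper subgroup
of $S$, and it is non-abelian since it contains $N_S(E)$. So by Theorem
\ref{t:FF}, $\calf$ is not the fusion system of a finite simple group, and
it is exotic by (b) and Lemma \ref{l:simplegroup}.
\end{proof}

\begin{Lem} \label{l:iso}
Let $(S,H,E)$ and $(S',H',E')$ be pearl data over $\F$ whose associated
fusion systems are isomorphic. Then there are an isomorphism
$\theta\colon S\to S'$ and a field automorphism $\phi$ of $\F$ such that
$\theta(E)=E'$ and $\theta h_t\theta^{-1}=h'_{\phi(t)}$ for all $t$.
\end{Lem}

\begin{proof}
Let $\theta$ be an isomorphism between the two fusion systems. By
Proposition \ref{p:datum}(a), after composing with an inner automorphism,
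we can assume that $\theta(E)=E'$. Then $\theta H\theta^{-1}$ and $H'$ are
both complements to the normal Sylow $p$-subgroup of
$\Aut_{N_{S'}(E')}(S')H'$. By the Schur--Zassenhaus theorem, we can compose
$\theta$ with conjugation by an element of $N_{S'}(E')$ to make them equal.
The restriction of $\theta$ to $Z(S)=\F$ is now an additive bijection which
normalizes the group of multiplications by $\F^\times$. It is therefore
$\phi$-semilinear for some field automorphism $\phi$, and this $\phi$ has
the required property.
\end{proof}

\section{A family with parameters in a finite field}
\label{s:field}

Throughout this section, $\F$ is the field of order $q=p^k$, where $k\ge2$,
and $w\mapsto w^{1/p}$ is the inverse of its Frobenius automorphism. For
$j\in\Z$, let $\F(j)$ be the $\F_p[\F^\times]$-module $\F$ on which $t$
acts as multiplication by $t^j$.

\begin{Lem} \label{l:weights}
The modules $\F(-1),\F(1),\F(2),\dots,\F(p-1)$ are irreducible, non-trivial
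and pairwise non-isomorphic. The endomorphisms of each of them are the
multiplications by elements of $\F$.
\end{Lem}

\begin{proof}
If $a$ is a proper divisor of $k$ and $1\le|j|\le p-1$, then
$0<|j|(p^a-1)<q-1$. So the $j$-th powers lie in no proper subfield of $\F$.
This proves everything except that the modules are distinct. If
$\F(i)\cong\F(j)$, then $i\equiv jp^a$ (mod $q-1$) for some $0\le a<k$. For
$1\le j\le p-1$, the number $jp^a$ is less than $q-1$, and its only
non-zero digit in base $p$ is $j$. On the other hand, $q-2$ has at least
two non-zero digits.
\end{proof}

\begin{Not} \label{n:field}
Fix $\alpha,\beta,\delta\in\F$, and define an additive map
$\lambda\colon\F\to\F$ by
\[ \lambda(w)=\alpha w+\beta w^{1/p}. \]
Let $C(u,u')$ be the integral polynomial
$\bigl((u+u')^p-u^p-u'^p\bigr)/p$. Let $A$ be the set of all
\[ a=(u,\,y,\,s_{p-1},\dots,s_2,s_1)\in\F^{p+1}. \]
We add two such elements coordinatewise, except that the last coordinate of
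$a+a'$ is
\[ s_1+s_1'+\delta\,C(u,u')^{1/p}. \]
Since $C$ is a symmetric $2$-cocycle, this makes $A$ into an abelian group.
All coordinates other than $s_1$ are additive functions on $A$.

Let $e_j(s)\in A$ have $s_j=s$ and all other coordinates $0$. Set
$Z=e_1(\F)$, let $Y$ be the subgroup where only $y$ can be non-zero, and
let $A_0$ be the subgroup where $u=0$. Define
\begin{equation} \label{e:bracket}
\{a,a'\}=e_1\Bigl(u\lambda(y')-u'\lambda(y)
+\beta\bigl(us'_{p-1}-u's_{p-1}\bigr)^{1/p}\Bigr).
\end{equation}
For $x\in\F$ and $t\in\F^\times$, and with the convention that $s_p=u^p$,
define maps $\rho_x$ and $h_t$ from $A$ to itself by
\begin{align*}
\rho_x&\colon\quad u\mapsto u,\quad y\mapsto y+ux,\quad
s_j\mapsto\sum_{i=0}^{p-j}s_{j+i}\frac{x^i}{i!}, \\
h_t&\colon\quad u\mapsto tu,\quad y\mapsto y,\quad s_j\mapsto t^js_j,
\end{align*}
where $1\le j\le p-1$.
\end{Not}

The bracket \eqref{e:bracket} is alternating and biadditive. Since
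$p-1\ge2$, it does not involve $s_1$, so $\{Z,A\}=0$. We give $A$ the group
law of Lemma \ref{l:Baer}. On $A_0$ and on $A/Z$, this law agrees with
addition. Since $\sum_{i=1}^{p-1}C(iu,u)=-u^p$ in $\F$, we have
\begin{equation} \label{e:power}
pa=e_1(-\delta u)\qquad\text{for all $a\in A$.}
\end{equation}

\begin{Lem} \label{l:action}
The maps $\rho_x$ and $h_t$ are automorphisms of $A$, and they satisfy
$\rho_x\rho_{x'}=\rho_{x+x'}$, $h_th_{t'}=h_{tt'}$ and
$h_t\rho_xh_t^{-1}=\rho_{x/t}$.
\end{Lem}

\begin{proof}
The three relations follow from the definitions and the binomial theorem,
since only $i!$ for $i<p$ occurs. In particular, the maps are bijective.
The map $h_t$ is additive because $C$ is homogeneous of degree $p$. It
preserves the bracket because it multiplies $u\lambda(y')$ and
$(us'_{p-1})^{1/p}$ by $t$.

We have $\rho_x(a)=a+\Delta_x(a)$, where $\Delta_x(a)\in A_0$ has
coordinates which are additive functions of $u,s_2,\dots,s_{p-1}$. So
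$\rho_x$ is additive. It fixes $Z$ pointwise, and it sends $s_{p-1}$ to
$s_{p-1}+u^px$. Hence $\{\rho_xa,\rho_xa'\}-\{a,a'\}=e_1(w)$, where
\begin{align*}
w&=u\lambda(u'x)-u'\lambda(ux)+\beta\bigl(uu'^px-u'u^px\bigr)^{1/p}\\
&=\beta x^{1/p}\bigl(uu'^{1/p}-u'u^{1/p}\bigr)
+\beta x^{1/p}\bigl(u^{1/p}u'-u'^{1/p}u\bigr)=0.
\end{align*}
So $\rho_x$ preserves the bracket as well.
\end{proof}

Let $X$ be a copy of $(\F,+)$ acting on $A$ through $\rho$, and set
\[ S=S(\alpha,\beta,\delta)=A\rtimes X,\qquad P=Z\times X,\qquad
E=P\times Y. \]
Thus $|S|=q^{p+2}$. By Lemma \ref{l:action}, $h_t$ extends to the
automorphism of $S$ which acts on $X$ by $x\mapsto x/t$. Let $H$ be the
group of these automorphisms. The subgroup $E$ is abelian, since $X$
centralizes $ZY$ and $A_0$ is abelian. The group $S(0,0,0)$ is the group
$S_\Lambda(q)$ of \cite{GPSB}.

\begin{Lem} \label{l:fielddatum}
If $\lambda$ is injective, then $S$, $H$ and $E=P\times Y$ form a pearl
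datum over $\F$, with $K=A_0X$.
\end{Lem}

\begin{proof}
\textbf{(D1) } Assume that $\Delta_x(a)=0$ for some $x\ne0$. The
$y$-coordinate shows that $u=0$, and then the coordinates
$s_{p-2},\dots,s_1$ show in turn that $s_{p-1}=\dots=s_2=0$. So
$C_A(X)=ZY$, and $C_S(E)=C_S(X)=E$. In particular, $Z(S)\le E$.

The subgroup $e_2(\F)$ centralizes $ZY$, while for $x\in X$,
\begin{equation} \label{e:transv}
e_2(s)\cdot x\cdot e_2(s)^{-1}=e_1(-sx)\cdot x.
\end{equation}
Hence $Z(S)\le ZY$. By \eqref{e:bracket}, an element of $Y$ with coordinate
$y$ is central in $A$ only if $\lambda(y)=0$. So $Z(S)=Z$.

\smallskip\noindent\textbf{(D2) } If $a\in A$ normalizes $E$, then
$[a,X]\le E\cap A=ZY$. Working in $A/Z$, we see that for all $x$, the
coordinates $s_2,\dots,s_{p-1}$ of $\Delta_x(a)$ vanish. It follows that
$s_3=\dots=s_p=0$, and in particular that $u=0$. Thus
$N_S(E)=E\cdot e_2(\F)$. This group centralizes $Y$, and by
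\eqref{e:transv} it induces the unitriangular group on $P=Z\times X$. The
action of $H$ on $E$ is as required by definition.

\smallskip\noindent\textbf{(D3) } The subgroup $A_0X$ is normal in $S$, it
contains $N_S(E)$, and $S/A_0X\cong\F(1)$. So it remains to show that the
normal closure $K$ of $P$ contains $A_0$. Now $K$ is $H$-invariant and
contains $Z$. It therefore contains $\Delta_x(a)$ for all $x$ and $a$,
since this element is congruent modulo $Z$ to a commutator of $x$ with $a$.
When $a=(u,0,\dots,0)$, the coordinates of $\Delta_x(a)$ are
\begin{equation} \label{e:Delta}
y=ux,\qquad s_j=\frac{u^px^{p-j}}{(p-j)!}\quad(1\le j\le p-1).
\end{equation}
By Lemma \ref{l:weights}, the subgroups $Y,e_1(\F),\dots,e_{p-1}(\F)$ are
the isotypic components of the semisimple $H$-module $A_0$. So $K\cap A_0$
contains the projections of $\Delta_x(a)$ to each of them. Taking $x=1$ and
letting $u$ vary, we get $K\ge A_0$.
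\end{proof}

When $\lambda$ is injective, we write $\calf(\alpha,\beta,\delta)$ for the
fusion system associated to this datum.

\begin{Thm} \label{t:moduli}
Let $p$ be an odd prime, and let $\F$ be the field of order $q=p^k$, where
$k\ge2$. Consider the triples $(\alpha,\beta,\delta)\in\F^3$ for which
$w\mapsto\alpha w+\beta w^{1/p}$ is injective.
\begin{enumerate}[\rm(a) ]
\item Each $\calf(\alpha,\beta,\delta)$ is a simple exotic fusion system.
Its underlying group has order $q^{p+2}$ and rank at least $pk$, and has no
abelian subgroup of index less than $q$.
\item The systems $\calf(\alpha,\beta,\delta)$ and
$\calf(\alpha',\beta',\delta')$ are isomorphic if and only if there are
$\tau\in\F^\times$ and $\phi\in\Aut(\F)$ such that
\[ (\alpha',\beta',\delta')=\bigl(\tau^{p-2}\phi(\alpha),\
\tau^{p-1}\tau^{-1/p}\phi(\beta),\ \tau^{p-1}\phi(\delta)\bigr). \]
\item These systems fall into at least $q(q-1)/2k$ isomorphism classes.
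\end{enumerate}
\end{Thm}

\begin{proof}
\textbf{(a) } The first statement follows from Lemma \ref{l:fielddatum} and
Proposition \ref{p:datum}. The subgroup $A_0$ is elementary abelian of rank
$pk$. An element $g\in S\sminus A$ acts on $A/Z$ as some $\rho_x$ with
$x\ne0$, whose fixed subgroup has order $q^2$. So $|C_S(g)|\le q^4$. Thus
an abelian subgroup of $S$ either lies in $A$ or has order at most $q^4$,
and in both cases its index is at least $q$.

\smallskip\noindent\textbf{(b) } Applying $\phi\in\Aut(\F)$ to all
coordinates gives an isomorphism from $\calf(\alpha,\beta,\delta)$ to
$\calf(\phi(\alpha),\phi(\beta),\phi(\delta))$ which conjugates $h_t$ to
$h_{\phi(t)}$. So by Lemma \ref{l:iso}, to prove that the condition is
necessary, it suffices to consider an isomorphism
\[ \theta\colon S(\alpha,\beta,\delta)\longrightarrow
S(\alpha',\beta',\delta') \]
which commutes with each $h_t$ and sends $E$ to $E$.

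The subgroups $Z$, $X$ and $Y$ are the isotypic components of $E$, so
$\theta$ preserves each of them. By Lemma \ref{l:weights}, $\F(-1)$ is not
an $H$-composition factor of $A$. Hence $A$ is the only $H$-invariant
normal subgroup of $S$ with quotient $\F(-1)$, and $\theta(A)=A$. By Lemma
\ref{l:Baer}, $\theta|_A$ preserves sums and brackets. The isotypic
components of $(A,+)$ are $Y$, the $e_j(\F)$ for $2\le j\le p-1$, and the
subgroup of all $(u,0,\dots,0,s_1)$. So by Lemma \ref{l:weights}, there are
$b,c,c_1,\dots,c_{p-1}\in\F^\times$ such that
\[ \theta(x)=cx\ \ (x\in X),\qquad \theta(e_j(s))=e_j(c_js),\qquad
\theta(u,0,\dots,0)=(bu,0,\dots,0,*). \]

Set $\tau=bc$. Since $\theta\Delta_x=\Delta_{cx}\theta$ on $A$, and since
$\Delta_x$ does not involve $s_1$, formula \eqref{e:Delta} shows that
$\theta$ acts on $Y$ as multiplication by $\tau$, and that
$c_j=b^pc^{p-j}$. In particular, $c_1=b\tau^{p-1}$. Applying $\theta$ to
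\eqref{e:power} gives $c_1\delta=b\delta'$, that is,
$\delta'=\tau^{p-1}\delta$. Applying it to the bracket of $(u,0,\dots,0)$
with an element of $Y$ gives
\[ \tau^{p-1}\bigl(\alpha y+\beta y^{1/p}\bigr)
=\alpha'\tau y+\beta'\tau^{1/p}y^{1/p}\qquad\text{for all $y\in\F$.} \]
Since $k\ge2$, the functions $y$ and $y^{1/p}$ are linearly independent. So
$\alpha'=\tau^{p-2}\alpha$ and $\beta'=\tau^{p-1}\tau^{-1/p}\beta$.

Conversely, assume that the parameters are related in this way with
$\phi=1$. Consider the map
\[ x\mapsto\tau x,\qquad u\mapsto u,\qquad y\mapsto\tau y,\qquad
s_j\mapsto\tau^{p-j}s_j. \]
By the formulas in Notation \ref{n:field}, it preserves sums and brackets
on $A$, and conjugates $\rho_x$ to $\rho_{\tau x}$. So it is an isomorphism
of groups. It commutes with $H$, preserves $Y$, and is $\F$-linear on $P$,
so it normalizes $\Theta$. It is thus an isomorphism of fusion systems.

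\smallskip\noindent\textbf{(c) } Consider the triples with
$\alpha=\delta\ne0$. The map $\lambda$ fails to be injective only when
$-\beta/\alpha=w/w^{1/p}$ for some $w\ne0$, and this excludes
$(q-1)/(p-1)\le q/2$ values of $\beta$ for each $\alpha$. So there are at
least $q(q-1)/2$ admissible triples of this form. If two of them are
related as in (b), then comparing the first and third entries gives
$\tau=1$. So each isomorphism class contains at most $k$ of them.
\end{proof}

\section{$p$-groups of maximal class}
\label{s:maxclass}

Throughout this section, we assume that $p\ge7$.

\begin{Not} \label{n:padic}
Let $\zeta$ be a primitive $p$-th root of unity, and set $L=\Q_p(\zeta)$,
$R=\Z_p[\zeta]$ and $\pp=(\zeta-1)R$. Thus $\pp^{p-1}=pR$. For
$t\in\F_p^\times$, let $\sigma_t$ be the automorphism of $L$ which sends
$\zeta$ to $\zeta^t$. It acts on $\pp^i/\pp^{i+1}$ as multiplication by
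$t^i$. Set
\[ d=\frac{p-3}2\ge2\qquad\text{and}\qquad
\varepsilon=\frac{d-1}{2(p-1)}=\frac{p-5}{4(p-1)}. \]
\end{Not}

We begin with the lower bound. The bilinear maps used in its proof are
standard in the theory of groups of maximal class; see \cite{LM,DE}.

\begin{Prop} \label{p:lower}
There is $c>0$ such that for each $n\ge5$ with $n\not\equiv1$
\textup{(mod $p-1$)}, there are at least $cp^{\varepsilon n}$ pairwise
non-isomorphic simple exotic fusion systems over groups of maximal class of
order $p^n$.
\end{Prop}

\begin{proof}
Set $m=n-1$, $M_i=\pp^{-i}/R$ for $0\le i\le m$, and $M=M_m$. We construct
the groups in Step 1, compare the fusion systems in Step 2, and count in
Step 3.

\smallskip\noindent\textbf{Step 1: } For $2\le r\le(p-1)/2$, define an
alternating $\Q_p$-bilinear map $L\times L\to L$ by
\[ b_r(v,w)=\sigma_r(v)\sigma_{1-r}(w)-\sigma_{1-r}(v)\sigma_r(w). \]
These $d$ maps are linearly independent, by the independence of field
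automorphisms. Each commutes with the $\sigma_t$, and satisfies
$b_r(\zeta v,\zeta w)=\zeta b_r(v,w)$ and
$b_r(\pp^i,\pp^{i'})\subseteq\pp^{i+i'}$. Let $\Lambda$ be their
$\Z_p$-span, and set $j=\lceil3m/2(p-1)\rceil$.

Fix $b\in p^j\Lambda$. Since $j(p-1)\ge3m/2$, we have
\[ b(\pp^{-m},\pp^{-m})\subseteq\pp^{-\lfloor m/2\rfloor}
\qquad\text{and}\qquad
b(\pp^{-m},\pp^{-\lfloor m/2\rfloor})\subseteq R. \]
So $b$ induces a bracket $\bar b$ on $M$ which satisfies the hypothesis of
Lemma \ref{l:Baer}. Let $A$ be the resulting group, and note that $M_2$ is
central in $A$. Let $x$ act on $A$ as multiplication by $\zeta$, and set
$S_b=A\rtimes\gen{x}$. For $t\in\F_p^\times$, let $h_t$ be the automorphism
of $S_b$ which acts on $A$ as $\sigma_t^{-1}$ and sends $x$ to $x^{1/t}$.
It acts on $M_i/M_{i-1}$ as multiplication by $t^i$.

The $M_i$ are normal subgroups of $S_b$, and for $i<m$, the fixed subgroup
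of $x$ on $A/M_i$ is $M_{i+1}/M_i$. So $S_b$ has maximal class, with
$Z(S_b)=M_1$, $Z_2(S_b)=M_2$ and $A=C_{S_b}(M_2)$. Set
$E=P=M_1\times\gen{x}$ and $Y=1$. Then $C_{S_b}(x)=E$ and
$N_{S_b}(E)=M_2\gen{x}$, which gives (D1) and (D2) over $\F_p$. The
conjugacy class of $x$ has $p^{m-1}$ elements and lies in $M_{m-1}x$, so it
is equal to this coset. Hence $K=M_{m-1}\gen{x}$. Since $h_t$ acts on
$S_b/K$ as multiplication by $t^m$, and $(p-1)\nmid m$, (D3) also holds. By
Proposition \ref{p:datum}, we get a simple exotic fusion system $\calf_b$
over $S_b$.

\smallskip\noindent\textbf{Step 2: } Assume that
$\calf_b\cong\calf_{b'}$. By Lemma \ref{l:iso}, there is an isomorphism
$\theta\colon S_b\to S_{b'}$ which commutes with each $h_t$ and preserves
$E$. It preserves $A$, which is the centralizer of the second centre. It
also preserves $\gen{x}$, which is an eigenspace of $H$ on $E$. After
composing with some $h_t$, we can assume that $\theta(x)=x$.

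By Lemma \ref{l:Baer}, $\theta$ is now an $R$-linear automorphism of $M$
which commutes with the $\sigma_t$ and carries $\bar b$ to $\bar b'$. It is
thus multiplication by a Galois invariant unit of $R/\pp^m$, and by
averaging, this unit is represented by some $\nu\in\Z_p^\times$. Hence
$\bar b=\nu\bar b'$. So $\bar b$ and $\bar b'$ generate the same subgroup
of the finite abelian group
\[ B=\{\bar b\mid b\in p^j\Lambda\}. \]

\smallskip\noindent\textbf{Step 3: } Set $j'=\lceil2m/(p-1)\rceil$ and
$i=\lfloor m/(p-1)\rfloor$. If $b\in p^{j'}\Lambda$, then $\bar b=0$. So
$B$ has exponent at most $p^{j'-j}$. If $\bar b=0$, then
$b(p^{-i}R,p^{-i}R)\subseteq R$, so $b\in p^{2i}\Lambda^*$, where
$\Lambda^*$ is the lattice of all elements of $\Q_p\Lambda$ which send
$R\times R$ into $R$. This lattice does not depend on $n$, and
$2i=j'+O(1)$. So $|B|\ge p^{d(j'-j)-O(1)}$, and $B$ has at least
$p^{(d-1)(j'-j)-O(1)}$ cyclic subgroups. Since $j'-j=n/2(p-1)+O(1)$, the
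result follows from Step 2.
\end{proof}

For the upper bound, we need some known results. Let $S$ have maximal class
and order $p^n$, where $n>p+1$. Set $A_i=\gamma_i(S)$ for $i\ge2$, and
$A=A_1=C_S(A_2/A_4)$. Then $A$ is a characteristic subgroup of index $p$,
$A=C_S(Z_2(S))$, and the following hold.
\begin{enumerate}[(M1) ]
\item Each $x\in S\sminus A$ satisfies $[A_i,x]A_{i+2}=A_{i+1}$ for all
$i\ge1$, and its conjugacy class is $xA_2$ \cite[Chapter 3]{LM}.
\item We have $[A_i,A_j]\le A_{i+j+\ell}$ for all $i,j\ge1$, for some
integer $\ell\ge(n-2p+5)/2$ \cite{FA}.
\item In a saturated fusion system over $S$, each essential subgroup is
either $A$ or a \emph{pearl}: a group of exponent $p$ which is abelian of
order $p^2$ or extraspecial of order $p^3$ \cite[Theorem D]{GP}.
\item If there is a simple fusion system over $S$ and $A$ is non-abelian,
then all of its essential subgroups are abelian pearls, and
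$n\not\equiv1$ (mod $p-1$) \cite[Theorems A and C]{GP}.
\end{enumerate}

\begin{Lem} \label{l:perS}
Let $n$ be large.
\begin{enumerate}[\rm(a) ]
\item Each group $S$ of maximal class of order $p^n$ with $A$ non-abelian
supports $O(1)$ isomorphism classes of simple fusion systems.
\item There are $O(1)$ isomorphism classes of simple fusion systems over
groups of maximal class of order $p^n$ with $A$ abelian.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\calf$ be simple. Since $A$ is not normal in $\calf$, there is at least
one pearl. A pearl is centric, so it does not lie in $A$: this is clear if
$A$ is abelian, and otherwise the pearl has order $p^2$ by (M4), while $A$
centralizes $Z_2(S)$. By (M1), each pearl therefore has the form
$Z(S)\gen{x}$ or $Z_2(S)\gen{x}$ with $x\in S\sminus A$ of order $p$. In
particular, $S$ splits over $A$.

By (M1) again, such subgroups form at most $2p$ conjugacy classes, and each
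has order at most $p^3$. So by (M3) and Alperin's fusion theorem, once $S$
and $N_\calf(A)$ are given, there are $O(1)$ possibilities for $\calf$.

The group $\Aut(S)$ acts on $S/A_2\cong C_p^2$ and preserves $A/A_2$. So it
has a normal Sylow $p$-subgroup, with quotient contained in
$C_{p-1}\times C_{p-1}$. Hence it has $O(1)$ conjugacy classes of
$p'$-subgroups, and there are $O(1)$ possibilities for $\autf(S)$ up to
conjugacy.

\smallskip\noindent\textbf{(a) } By (M4), $A$ is not essential, so $\calf$
is generated by $\autf(S)$ and the automizers of its pearls. The claim
follows from the above remarks.

\smallskip\noindent\textbf{(b) } Write $S=A\rtimes U$ with $|U|=p$. By
(M1), $A$ is a cyclic $\Z_pU$-module, and its fixed subgroup $A_{n-1}$ has
order $p$. The norm element of $\Z_pU$ maps $A$ into $A_{n-1}$, so
$A/A_{n-1}\cong R/\pp^{n-2}$. Thus $A$ is the quotient of $\Z_pU$ by a
subgroup of index $p$ in a given lattice of rank $p$. So there are $O(1)$
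possibilities for the $\Z_pU$-module $A$, and hence for $S$. This proves
the claim for those $\calf$ in which $A$ is not essential.

Now assume that $A$ is essential, and set $G=\autf(A)$. By the model
theorem \cite[Theorem I.4.9]{AKO} and Gasch\"utz's theorem,
$N_\calf(A)\cong\calf_S(A\rtimes G)$. Since $O_p(G)=1$, the group $G$ acts
faithfully on $A/pA$, which has rank at most $p$. So there are $O(1)$
possibilities for the pair $(G,U)$. As $U$ is a Sylow $p$-subgroup of $G$,
the indecomposable $\Z_pG$-module $A$ is a direct summand of
$\Ind_U^G(A|_U)$. By the Krull--Schmidt theorem, this leaves at most
$[G:U]$ possibilities for $A$ once $A|_U$ is given. So there are $O(1)$
possibilities for $N_\calf(A)$.
\end{proof}

\begin{Prop} \label{p:upper}
Up to isomorphism, there are $O(p^{\varepsilon n})$ groups $S$ of maximal
class of order $p^n$ such that $A$ is non-abelian and $S$ supports a simple
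fusion system.
\end{Prop}

\begin{proof}
We can assume that $n$ is large. Let $\calf$ be a simple fusion system over
such a group $S$.

\smallskip\noindent\textbf{Step 1: } By (M4), there is an essential
subgroup $P=Z(S)\times\gen{x}\cong C_p^2$, where $x\notin A$. Then
$\autf(P)\ge\SL_2(p)$. Let $t$ generate $\F_p^\times$. The automorphism
$\diag(t,t^{-1})$ of $P$ normalizes $\Aut_S(P)$, so it extends to $N_S(P)$.
Since all essential subgroups have order $p^2$, Alperin's fusion theorem
extends it further to some $h\in\autf(S)$. After replacing $h$ by a power
$h^{p^i}$, we can assume that it has order prime to $p$. Its order is then
$p-1$, by the description of $\Aut(S)$ in the last proof. Set $U=\gen{x}$
and $H=\gen{h}$. Thus $UH\cong C_p\rtimes C_{p-1}$ is a Frobenius group
which acts on $A$, and $S=A\rtimes U$.

By (M2), $\gamma_4(A)\le A_{4+3\ell}=1$. So under the Lazard correspondence
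\cite[Chapter 10]{Kh}, $A$ corresponds to a Lie ring $\fa$ with an action
of $UH$, and $S$ is determined by $\fa$ together with the action of $x$.
Let $\fa_i$ be the ideal which corresponds to $A_i$. By (M2), the group law
on $A_i/A_{i+2}$ agrees with addition. So by (M1), $(x-1)\fa_i=\fa_{i+1}$
for all $i$, and the fixed subgroup of $x$ is $\fa_{n-1}$.

The $\Z_pU$-module $\fa$ is thus cyclic, and it has a generator which is an
eigenvector for $H$. By the argument used for Lemma \ref{l:perS}(b), there
are $O(1)$ possibilities for $\fa$ as a $\Z_p[UH]$-module. We fix one of
them, and count the possible brackets.

\smallskip\noindent\textbf{Step 2: } The bracket vanishes on
$\fa_{n-1}\times\fa$, and by (M2) it takes values in $N=\fa_i$, where
$i=\lceil(n-2p+9)/2\rceil$. Both $\fa/\fa_{n-1}$ and $N$ are annihilated by
the norm element of $\Z_pU$. So they are cyclic $R$-modules on which $H$
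acts semilinearly, and each is generated by an eigenvector. The ideal
$\pp^a$ is also generated by an eigenvector, and as $a$ runs from $0$ to
$p-2$, all characters of $H$ occur in this way. So each of the two modules
is a quotient of one of these ideals, where $x$ acts as $\zeta$ and $H$
acts as the Galois group.

In particular, $|N^U|=p$. Since $N$ has length $n/2+O(1)$, the group $N^H$
is cyclic of order at most $p^\kappa$, where
\[ \kappa=\frac n{2(p-1)}+O(1). \]
Let $I=\pp^a$ map onto $\fa/\fa_{n-1}$. The bracket then determines, and is
determined by, an element of
\[ B=\Hom_{\Z_p[UH]}\bigl({\textstyle\bigwedge^2_{\Z_p}}I,\,N\bigr). \]
If two brackets generate the same subgroup of $B$, then they differ by a
factor $\nu\in\Z_p^\times$. Multiplication by $\nu$ is then an isomorphism
between the two Lie rings which commutes with $x$, so they give isomorphic
groups $S$. It therefore suffices to count the cyclic subgroups of $B$.

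\smallskip\noindent\textbf{Step 3: } The eigenvalue $\zeta$ of $x$ on
$\bigwedge^2L$ has multiplicity $d$. So as a $\Q_p[UH]$-module,
$\bigwedge^2L$ is the sum of its $U$-fixed subspace and $d$ copies of the
faithful irreducible module $L$. Choose non-zero $H$-fixed elements
$w_1,\dots,w_d\in\bigwedge^2I$, one in each copy. Together with the
$U$-fixed elements, they generate a $\Z_p[UH]$-submodule of finite index
$D$ in $\bigwedge^2I$. These choices depend only on $a$, so $D=O(1)$.

Consider the homomorphism
\[ B\longrightarrow(N^H)^d,\qquad f\longmapsto(f(w_1),\dots,f(w_d)). \]
Each $f\in B$ sends the $U$-fixed elements into $N^U$. So if $f$ is in the
kernel, then $pDf=0$. Since $\bigwedge^2I$ and $N$ have bounded rank, the
kernel has order $O(1)$. Hence $B$ has
$O\bigl(p^{d\min(i,\kappa)}\bigr)$ elements of order $p^i$ for each $i$.
A cyclic group of order $p^i$ has at least $p^i/2$ generators. Since
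$d\ge2$, the number of cyclic subgroups of $B$ is therefore
\[ O\Bigl(\,\sum_{i\ge0}p^{d\min(i,\kappa)-i}\Bigr)
=O\bigl(p^{(d-1)\kappa}\bigr)=O(p^{\varepsilon n}). \qedhere \]
\end{proof}

\begin{Thm} \label{t:maxclass}
Fix a prime $p\ge7$, and let $f(n)$ be the number of isomorphism classes of
simple fusion systems over groups of maximal class of order $p^n$. Then for
large $n$,
\[ f(n)\asymp p^{\,n(p-5)/4(p-1)}\quad\text{if $n\not\equiv1$
\textup{(mod $p-1$)}},\qquad
f(n)=O(1)\quad\text{if $n\equiv1$ \textup{(mod $p-1$)}}. \]
The same estimates hold for the number of isomorphism classes of groups
which support these systems.
\end{Thm}

\begin{proof}
The lower bound is Proposition \ref{p:lower}. The upper bounds follow from
Lemma \ref{l:perS}, Proposition \ref{p:upper} and (M4). By Lemma
\ref{l:perS}, each group supports $O(1)$ simple systems, and this gives the
last statement.
\end{proof}

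\section{Realizable fusion systems and the main theorem}
\label{s:count}

We now let $p$ be any odd prime again. Recall that $s(n)$ is the number of
isomorphism classes of simple fusion systems over groups of order at most
$p^n$, and that $r(n)$ is the number of those which are realizable.

\begin{Prop} \label{p:realizable}
We have $r(n)\asymp n\log n$.
\end{Prop}

\begin{proof}
Let $\calf$ be a simple realizable fusion system over $S$, where
$|S|\le p^n$. By Lemma \ref{l:simplegroup}, $\calf=\calf_S(G)$ for some
finite simple group $G$. If $S$ is abelian, then it is normal in $\calf$,
so $\calf$ is the fusion system of $C_p$. We can thus assume that $S$ is
non-abelian. In particular, $Z(\calf)=1$. We go through the classification,
using the fact that there are $O(n\log n)$ pairs of positive integers whose
product is $O(n)$.

\smallskip\noindent\textbf{Case 1: } The sporadic groups and the Tits group
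contribute $O(1)$ systems. If $G$ is alternating of degree $m$, then
$m<p(n+1)$, so these groups contribute $O(n)$.

\smallskip\noindent\textbf{Case 2: } Assume that $G$ is of Lie type in
characteristic $p$, over the field of order $p^f$, and that its untwisted
root system has rank $r$. Then $|S|\ge p^{rf}$, so $rf\le n$. There are
$O(1)$ groups for each pair $(r,f)$.

\smallskip\noindent\textbf{Case 3: } Assume that $G$ is a Suzuki or Ree
group in characteristic different from $p$. Since $S$ is non-abelian, $p=3$
and $G={}^2F_4(q)$. Then $S$ is isomorphic to a Sylow $3$-subgroup of
$\SU_3(q)$, and is determined by its order. By \cite{DRV}, it supports
$O(1)$ saturated fusion systems. So these groups contribute $O(n)$.

\smallskip\noindent\textbf{Case 4: } In the remaining cases,
$G=\widetilde G/Z(\widetilde G)$, where $\widetilde G$ is the simply
connected group of some Lie type, of untwisted rank $r$, over a field of
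order $q$ prime to $p$. By \cite[Theorem A]{BMO}, the $p$-fusion system
$\widetilde\calf$ of $\widetilde G$ depends only on the Lie type and on the
closed subgroup of $\Z_p^\times$ generated by $q$. This subgroup is
determined by the order of $q$ modulo $p$ and by $e=v_p(q^{p-1}-1)$. Since
$Z(\calf)=1$, we have
$\calf\cong\widetilde\calf/Z(\widetilde\calf)$. So there are $O(1)$
possibilities for $\calf$ for each pair $(r,e)$.

The order formulas show that $n\ge e$ in all cases. If $G$ is classical,
then $|\widetilde G|$ is divisible by $\prod_{2\le2i\le r}(q^{2i}-1)$,
while $v_p(|Z(\widetilde G)|)\le e$. Counting the factors with
$(p-1)\mid2i$, we get $n\ge e\bigl(\lfloor r/(p-1)\rfloor-1\bigr)$. If $G$
is exceptional, then $r\le8$. So $re=O(n)$ in all cases, and this finishes
the proof that $r(n)=O(n\log n)$.

\smallskip
For the lower bound, fix $e\ge1$ and $m>p$ with $p\nmid m$, and choose a
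prime $q$ such that $v_p(q-1)=e$. Let $\calf$ be the $p$-fusion system of
$\PSL_m(q)$. Its underlying group $S$ has $p$-rank $m-1$, and
\[ v_p(|S|)=e(m-1)+v_p(m!)\le2em. \]
So distinct pairs $(m,e)$ give non-isomorphic groups $S$. Also, $S$ is not
normal in $\calf$, since the automizer of its diagonal subgroup is the
symmetric group of degree $m$. Hence by \cite[Theorem A]{OR2},
$O^{p'}(\calf)$ is a simple realizable fusion system over $S$. The number
of pairs $(m,e)$ as above with $2em\le n$ is $\asymp n\log n$.
\end{proof}

\begin{Thm} \label{t:main}
For each odd prime $p$, we have $r(n)\asymp n\log n$, and
\[ \liminf_{n\to\infty}\frac{\log_ps(n)}n\ \ge\
\max\Bigl\{\frac2{p+2},\,\frac{p-5}{4(p-1)}\Bigr\}\ \ge\ \frac2{13}. \]
In particular, $r(n)/s(n)<p^{-n/7}$ for all large $n$, and so almost all
simple fusion systems at $p$ are exotic.
\end{Thm}

\begin{proof}
The estimate for $r(n)$ is Proposition \ref{p:realizable}. Apply Theorem
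\ref{t:moduli}(c) with $k=\lfloor n/(p+2)\rfloor$. For large $n$, this
gives
\[ s(n)\ge\frac{p^k(p^k-1)}{2k}, \]
and so the lower limit is at least $2/(p+2)$. If $p\ge7$, then Proposition
\ref{p:lower}, applied to whichever of $n$ and $n-1$ is not congruent to
$1$ modulo $p-1$, shows that it is at least $(p-5)/4(p-1)$. For $p\le5$,
this second bound is trivial.

Finally, $2/(p+2)\ge2/13$ when $p\le11$, and $(p-5)/4(p-1)\ge1/6$ when
$p\ge13$. Since $2/13>1/7$, the last statement follows.
\end{proof}

\end{document}
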